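\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb RP}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Linking Numbers of Link Maps and the Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linking number of a link map $S^p\sqcup S^q\to S^m$ is a stable homotopy class. In codimension at least $3$ it gives a complete classification if $2p+2q\le 3m-5$, see [H,K]. We prove a symmetry relation, which expresses the Hopf invariant of the linking number as a transfer. Throughout the next range of dimensions, $2p+2q+\max(p,q)\le 4m-8$ with $m\ge19$, this relation determines which classes are linking numbers and which links are link homotopic. If moreover $2p+2q-3m$ is fixed and $m$ is large, then every class is a linking number, and the linking number classifies links up to link homotopy.
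\vskip 4pt
\noindent{\bf Keywords:} link maps, linking coefficients, Hopf invariants, transfer.
\vskip 4pt
\noindent{\bf AMS Classification:} primary 57K45, 55Q25; secondary 55R12, 57P10.
\end{abstract}

\maketitle

\section{introduction}

Let $1\le p,q\le m-2$ and put
$$a=m-q-1,\qquad b=m-p-1,\qquad n=p+q+1-m,$$
$$j=n-a-b=2p+2q-3m+3.$$
So $p=n+a$, $q=n+b$ and $m=2a+2b+j+1$. A link map is a pair of maps $f:S^p\to S^m$, $g:S^q\to S^m$ with disjoint images. A link is a smoothly embedded link map, and a link homotopy is a homotopy through link maps. For $p,q\le m-3$ the link homotopy classes form an abelian group $LM^m_{p,q}$, see [Me]. The direction of $f(x)-g(y)$ in $\mathbb R^m$ defines the linking number
$$\alpha:LM^m_{p,q}\longrightarrow\pi_n^s .$$
There are two basic questions about it.

(a) Which elements of the stable stem $\pi_n^s$ are linking numbers?

(b) When are two links with the same linking number link homotopic?

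Massey and Rolfsen [M,R] studied the classification of links by $\alpha$. For $p,q\le m-3$, Habegger and Kaiser [H,K] proved that $\alpha$ is an isomorphism if $j\le-2$ and that this bound is sharp; $\alpha$ is still onto if $j=-1$. See Skopenkov [Sk] for a second proof, and Koschorke [Ko 2] for an exact sequence relating link maps to bordism groups. This paper deals with the next range,
\begin{equation}\label{range}
0\le j\le\min(a,b)-3,\qquad m\ge19 .
\end{equation}
The upper bound means $2p+2q+\max(p,q)\le4m-7$. For $p=q$ it allows $p$ up to about $4m/5$ instead of $3m/4$.

Let $P_k$, $k\in\Z$, be the Thom spectrum of $k$ times the line bundle over $\RP^\infty$. The stable Hopf invariant $H_k:\pi_n^s\to\pi_n(P_k)$ is the first obstruction to desuspending a class to $S^k$. The diagonal subgroup of $\Z/2\times\Z/2$ has a transfer $t:P_a\wedge P_b\to P_{a+b}$. A link map has a second invariant $h\in\pi_n(P_a\wedge P_b)$, which one may think of as the linking of the double points of $f$ with those of $g$. We prove in all dimensions the symmetry relation
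\begin{equation}\label{sym}
H_{a+b}(\alpha)+t(h)=0 .
\end{equation}
Our main result is that in the range \eqref{range} every solution of \eqref{sym} comes from a link map (Theorem \ref{real}). This answers (a), and a relative version answers (b) (Theorem \ref{class}). We deduce in Theorem \ref{final} that in this range (with $p,q,m$ raised by one in the statements about links):
\begin{quote}
(i) twice every stable class is a linking number, and twice every link with $\alpha=0$ is link homotopically trivial;
\newline
(ii) for each $j$ and all sufficiently large $m$, every stable class is a linking number, and links with the same linking number are link homotopic.
\end{quote}
Thus in high dimensions the known answers to (a) and (b) remain true at any fixed distance beyond the range of [H,K]. In codimension $2$ we find linking numbers of arbitrarily large order, but none of Kervaire invariant one in the stems $62$ and $126$.

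Symmetry relations between the linking coefficients of embedded links are due to Kervaire [Ke], Haefliger and Steer [Ha,St] and Haefliger [Ha], who also proved a realization theorem. Our starting point was the paper of Wang [Wa], who desuspended and generalized the first two of these by a geometric construction of the Hilton homomorphisms, with link maps as a motivation. For singular components the complement is no longer approximately a wedge of spheres, and the transfer in \eqref{sym} is the contribution of the additional cells. Invariants of link maps built from double points go back to Kirk [Ki] and Koschorke [Ko 1]. The idea that Hopf invariants near the stable range are governed by Lin's theorem is Mahowald's, see [Ma,Ra].

The symmetry relation is proved in \S 2. In \S 3 we construct link maps from Poincar\'e splittings of the sphere. In \S 4 we study the image of the transfer and obtain (i) and (ii).

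\section{the symmetry relation}

For a based space $Y$ put $D_2Y=(Y\wedge Y)_{h\Z/2}$, so that $D_2S^k=\Sigma^kP_k$. There are natural stable maps
\begin{align*}
i&:Y\wedge Y\to D_2Y, & \tr&:D_2Y\to Y\wedge Y,\\
\ve&:D_2Y\wedge Y'\to D_2(Y\wedge Y'), & t&:D_2Y\wedge D_2Y'\to D_2(Y\wedge Y').
\end{align*}
Here $\tr$ and $t$ are transfers, and $\ve$ is induced by the diagonal of $Y'$; we use it with the factors in either order. For spheres $\ve$ is the collapse map $P_k\to P_l$, $k\le l$, and we denote this map by $\ve$ for all integers.

We use the stable Hopf invariant in the form of Crabb and Ranicki [C,R] and Klein [Kl]. For a stable map $x:X\to Y$ between based spaces, $Hx:X\to D_2Y$ is defined by the equation
$$(x\wedge x)\Delta_X=\Delta_Yx+\iota Hx$$
of $\Z/2$-equivariant stable maps, where $\iota$ is the split injection of tom Dieck. It vanishes on maps of spaces. With $x\cup y=(x\wedge y)\Delta_X$ one has
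\begin{align}
H(yx)&=(Hy)x+D_2(y)Hx,\label{comp}\\
H(x+y)&=Hx+Hy+i(x\cup y),\label{sum}\\
\tr Hx&=x\cup x-\Delta_Yx,\label{tr}\\
H(x\wedge y)&=\ve(Hx\wedge y)+\ve(x\wedge Hy)+t(Hx\wedge Hy).\label{prod}
\end{align}
For the first three formulas see [Kl, Theorem A]. The last one is the smash product of the defining equations for $x$ and $y$, since the Adams isomorphism turns restriction to the diagonal subgroup into $t$. In particular $H(\Sigma x)=\ve\Sigma Hx$. We write $H_k$ for $H$ on $\pi^s_{n+k}(S^k)$.

If $F$ is $(N-1)$-connected and $k\le 3N-2$, the sequence
\begin{equation}\label{ehp}
\pi_k(F)\longrightarrow\pi_k^s(F)\overset{H}{\longrightarrow}\pi_k^s(D_2F)\longrightarrow\pi_{k-1}(F)
\end{equation}
is exact, and for $x\in\pi_N(F)$ the last map sends $i(x\wedge x)$ to $\pm[x,x]$; see [Mg] and [Kl, Theorem B].

Let $K,L$ be connected finite complexes and $E=K\times L$. Denote by $s:K\wedge L\to E$ the stable section whose projections to $K$ and $L$ vanish. We call a map $X\to E$ of connected finite complexes \emph{admissible} if its two components give a stable equivalence $X\to K\vee L$. Let $F$ be its homotopy fibre, $\rho:E\to Y$ its mapping cone and $\kappa:\Sigma F\to Y$ the canonical map. Then $\rho s$ is a stable equivalence. So each $\omega\in\pi^s_{m-2}(F)$ determines a class $D(\omega)\in\pi^s_{m-1}(K\wedge L)$ by
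$$\rho sD(\omega)=\kappa\Sigma\omega .$$

Suppose that $\omega$ comes from $\pi_{m-2}(F)$. Then it defines a complex $V=X\cup e^{m-1}$ with a map to $E$. The double mapping cylinder $M$ of $K\leftarrow V\to L$ is a homology $m$-sphere. The collapse $M\to\Sigma V$ gives a stable class $S^{m-1}\to V$, of degree one on the new cell, which dies in $K$ and $L$. Hence $D(\omega)$ is the image of this class in $K\wedge L$. This applies in particular if $S^m=K\cup L$ is a decomposition into connected compact submanifolds with common boundary $V$, and $X$ is $V$ minus an open disc. In that case $D(\omega)$ is the Alexander duality class.

If $D\in\pi^s_{m-1}(K\wedge L)$ is an $S$-duality, stable classes $g\in\pi_q^s(L)$ and $f\in\pi_p^s(K)$ have duals $u:K\to S^a$ and $v:L\to S^b$, given by
$$(u\wedge1)D=1\wedge g,\qquad (1\wedge v)D=f\wedge1 .$$
We put
$$\alpha=uf\in\pi_n^s,\qquad h=(Hu\wedge Hv)D\in\pi_n(P_a\wedge P_b).$$
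For a link map, make $g$ piecewise linear, and take for $L$ a regular neighbourhood of its image and for $K$ the closure of the complement. Then $\alpha$ is the linking number, up to a sign convention. By the naturality of Alexander duality, any other decomposition with $f$ in $K$ and $g$ in $L$ gives the same $h$. A link homotopy can be divided into steps each of which stays in one decomposition, so $h$ is a link homotopy invariant. Geometrically, $u$ corresponds to an immersed Seifert surface of $g$, and $Hu$ to its double points [K,S].

In the following lemma $\omega$ and $f$ are only stable classes. This will be essential in \S 3.

\begin{Lemma}\label{formula}
Let $X\to E$ be admissible, let $\omega\in\pi^s_{m-2}(F)$, and suppose that $D=D(\omega)$ is an $S$-duality. Let $f\in\pi_p^s(K)$, and let $g:S^q\to L$ be a map of spaces. Define the stable map $\xi:Y\to S^{a+b}$ by $\xi\rho s=u\wedge v$. Then
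$$\ve\big((Hu)f\big)+t(h)+D_2(\xi\kappa)H(\Sigma\omega)=0\quad\text{in }\pi_n(P_{a+b}).$$
\end{Lemma}

\begin{proof}
Write $uv$ for the composite of $E\to K\wedge L$ with $u\wedge v$. Then $\xi\rho=uv+x+y$, where $x$ is pulled back from $K$ and $y$ from $L$. Note that all cup products on $L$ vanish on $g$.

We show first that $x=0$. The diagonal and the projection $\pi:E\to L$ define a map $\delta:Y\to Y\wedge L$ with $\delta\rho=\rho\cup\pi$. The composite $\delta\kappa$ factors through $\Sigma F\wedge CF$ and is therefore null. Hence
$$0=(\xi\rho\cup\pi)sD=\big(u\wedge(v\cup1)\big)D+(x\wedge1)D ;$$
the term with $y$ drops out because $\pi s=0$. The first summand equals $1\wedge(v\cup1)g=0$. As $D$ is a duality, $x=0$.

Now consider $\gamma=(u\wedge v)D=\xi\kappa\Sigma\omega$. Since $\rho$ and $\kappa$ are maps of spaces, \eqref{comp} gives
$$H\gamma=H(uv+y)\,sD+D_2(\xi\kappa)H(\Sigma\omega).$$
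Expand $H(uv+y)$ by \eqref{sum}. The term $Hy$ vanishes on $s$, and the cup product term contributes $i(1\wedge(v\cup y)g)=0$. What remains is $H(u\wedge v)D$. By \eqref{prod} this equals
$$\ve\big((Hu)f\wedge1\big)+\ve\big(1\wedge(Hv)g\big)+t(h).$$
The middle term is $\ve(1\wedge H(vg))=H(1\wedge vg)=H\gamma$. Cancelling it we obtain the assertion.
\end{proof}

\begin{Theorem}\label{symthm}
Every link map with $p,q\le m-2$ satisfies $H_{a+b}(\alpha)+t(h)=0$.
\end{Theorem}

\begin{proof}
Here $\omega$ and $f$ are maps of spaces. So $H(\Sigma\omega)=0$ and $(Hu)f=H_a(\alpha)$.
\end{proof}

\begin{Example}\label{hopf}
Restriction to the diagonal subgroup is onto in mod $2$ cohomology, so $t$ is zero in mod $2$ homology. Therefore a class of Hopf invariant one is not a linking number if $j\ge0$.
\end{Example}

\begin{Example}
Let $p=q=m-2$, so that $a=b=1$, and let $n>0$. Put $\lambda=\tr:P_0\to S^0$. By \eqref{tr} we have $\lambda H_0(\alpha)=-\alpha$. Lift $h$ to $\tilde h\in\pi_n(P_0\wedge P_0)$ by the stable splitting $P_0=S^0\vee\RP^\infty$. By Theorem \ref{symthm} the class $H_0(\alpha)+t(\tilde h)$ dies in $P_2$, so it comes from $\RP^1_+$. Applying $\lambda$ we get
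$$\alpha\equiv(\lambda\wedge\lambda)\tilde h\mod 2\pi_n^s+\eta\pi_{n-1}^s .$$
For $n=62,126$ the Kervaire invariant vanishes on the multiples of $2$ and $\eta$. By Minami's theorem [Mi] it also vanishes in these stems on the image of the double transfer $\RP^\infty\wedge\RP^\infty\to S^0$. So $\alpha$ has Kervaire invariant zero.
\end{Example}

\begin{Example}
Nevertheless many classes occur in codimension $2$, as one sees by precomposition (compare [K,R]). Let $C$ be a finite complex, with stable maps $x:S^k\to C$, $w:\Sigma^dC\to C$, $d>0$, and $y:C\to S^0$. Choose disjoint complexes $\Sigma^eC,\,C'\subset S^l$ which are $S$-dual by linking. Taking joins, we get disjoint copies of $\Sigma^{e+c}C$ and $\Sigma^{c'}C'$ in $S^{l+c+c'}$. For large $c,c'$ the maps $x,w$ and the duals $y',w'$ are maps of spaces. Then $w^rx$ and $(w')^{r'}y'$ form a link map with linking number $\pm yw^{r+r'}x$. For large $r,r'$ we may take $c'=k+e+rd+2-l$ and $c=r'd+1-e$, and then both codimensions are $2$. Thus all sufficiently high members of every periodic family are linking numbers in codimension $2$. The families of Adams [Ad 3] give elements of every odd prime power order.
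\end{Example}

\section{the splitting construction}

We now reverse the argument of \S 2. The passage from $S$-duality to Poincar\'e duality in the next lemma is familiar from Poincar\'e embeddings, see [Ri].

\begin{Lemma}\label{split}
Let $m\ge6$, let $K,L,X$ be simply connected, and let $X\to K\times L$ be admissible. Let $\omega\in\pi_{m-2}(F)$ be such that $D(\omega)$ is an $S$-duality. Then there is a decomposition $S^m=K'\cup L'$ into compact submanifolds with common boundary $V'$, such that $K'\leftarrow V'\to L'$ is homotopy equivalent to $K\leftarrow V\to L$ and has the Alexander duality class $D(\omega)$.
\end{Lemma}

\begin{proof}
The double mapping cylinder $M$ is a homotopy sphere. For $0<k<m$ the cap product with its fundamental class,
$$H^k(K)\longrightarrow H_{m-k}(K,V)\cong H_{m-k}(M,L)\cong\tilde H_{m-k-1}(L),$$
is up to sign the slant product with $D(\omega)$. So it is an isomorphism. This holds also for the other $k$, since by duality $K$ and $L$ have no homology or cohomology in degrees $\ge m-1$. Thus $(K,V)$, and likewise $(L,V)$, is a Poincar\'e pair of dimension $m$.

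Browder's splitting theorem ([Br], [Wl, Theorem 12.1]) applies to a union of two such pairs when all three spaces are simply connected and $m\ge6$. It says that a homotopy equivalence from a closed smooth manifold to the union is homotopic to a homotopy equivalence of triads. We apply it to $S^m\to M$. The duality class was identified in \S 2.
\end{proof}

\begin{Example}
Let $a,b\ge2$, $n>0$, $K=S^a\vee S^p$, $L=S^b\vee S^q$ and $X=K\vee L$. For $\gamma\in\pi_{m-2}(S^{a+b-1})$ take
$$\omega=[\iota_a,\iota_q]+[\iota_p,\iota_b]+[\iota_a,\iota_b]\circ\gamma .$$
Then $\iota_p$ and $\iota_q$ become a link map with linking number $\pm E^\infty\gamma$. So in all these dimensions it is enough that a class desuspends to $S^{a+b-1}$. For a link it must desuspend to both $S^a$ and $S^b$.
\end{Example}

Assume now \eqref{range}. The operation $H$ is represented by a map of pairs $(QS^a,S^a)\to(QD_2S^a,*)$, which is $(3a-1)$-connected. It induces a homomorphism
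$$H:\pi_p(QS^a,S^a)\longrightarrow\pi_n(P_a)$$
which extends $H_a$. Suppose we are given
\begin{equation}\label{data}
\beta\in\pi_p(QS^a,S^a),\quad h\in\pi_n(P_a\wedge P_b)\quad\text{with}\quad\ve H\beta+t(h)=0 .
\end{equation}
We construct the two sides $K,L$ of a splitting.

Let $z:Z\to D_2S^a$ be the inclusion of the $(2a+j)$-skeleton, and let $D_Z\in\pi^s_{m-1}(Z\wedge Z')$ be an $S$-duality. The cells of $Z'$ have dimensions from $2b$ to $2b+j$. So we may assume that $Z=\Sigma U$ and $Z'=\Sigma U'$ are suspensions. The class $h$ lifts to $Z\wedge D_2S^b$. Hence $h=(z\wedge z')D_Z$ for some stable map $z':Z'\to D_2S^b$.

Since $2a+j<3a-1$, the map $z$ is the Hopf invariant of a map $(CU,U)\to(QS^a,S^a)$. This gives a complex $A=S^a\cup CU$ with a stable retraction onto $S^a$. In the same way $z'$ gives $B=S^b\cup CU'$. Put
$$K=A\cup_{\partial\beta}e^p,\qquad L=B\vee S^q .$$
Extend the retractions to $u:K\to S^a$ by $\beta$ and to $v:L\to S^b$ by zero. They define stable splittings
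$$K\simeq S^a\vee Z\vee S^p,\qquad L\simeq S^b\vee Z'\vee S^q .$$
Let $f$ and $g$ be the inclusions of the last summands; $g$ is a map of spaces. On the three summands $Hu$ is $(0,z,H\beta)$ and $Hv$ is $(0,z',0)$. The class
$$D=\iota_a\wedge g+D_Z+f\wedge\iota_b$$
is an $S$-duality under which $u,v$ are dual to $g,f$, and
\begin{equation}\label{values}
(Hu)f=H\beta,\qquad(Hu\wedge Hv)D=h .
\end{equation}

\begin{Proposition}\label{construct}
There are a simply connected complex $X\supset A\vee B$, an admissible map $X\to K\times L$ extending the inclusion, and an unstable class $\omega\in\pi_{m-2}(F)$ with $D(\omega)=D$.
\end{Proposition}

\begin{proof}
Put $N=a+b-1$ and $\mu=\min(a,b)\ge j+3$. Then $m-2=2N+j+1$ and $N+\mu<p,q\le2N-1$. We use the subcomplexes
$$W=S^a\vee S^b,\qquad T=S^a\times S^b,\qquad X_0=A\vee B$$
of $E=K\times L$. For a map $X\to E$ with fibre $F_X$ and a space $C$ over $E$, let $G_k(C;X)$ be the $k$-th stable homotopy group of the mapping cone of $C\times^h_EX\to C$. This is a homology theory in $C$. We have $G_k(*;X)=\pi^s_{k-1}(F_X)$ and $G_k(E;X)=\pi^s_k(E,X)$, and a $d$-cell of $C$ contributes the relative group $\pi^s_{k-d-1}(F_X)$.

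I. \emph{The fibre.} The fibre of $X_0\to A\times B$ is $\Omega A*\Omega B$, and the cells of $(E,A\times B)$ have dimensions $>N+\mu$. Hence $F_{X_0}$ arises from $S^N$ by attaching cells of dimensions $\ge N+\mu-1$. The bottom class $\iota_N$ maps to $[\iota_a,\iota_b]$ in $X_0$. The composite $\Sigma F_{X_0}\to E/X_0\to K\wedge L\to S^{a+b}$, with last map $u\wedge v$, has degree $\pm1$ on the bottom sphere, which therefore splits off stably. It follows that
\begin{equation}\label{ident}
\pi^s_{n-1}(F_{X_0})=\pi^s_j,\qquad\pi^s_{m-2}(D_2F_{X_0})=\pi_n(P_N).
\end{equation}
Attaching cells of dimensions $\ge N+\mu$ to $X_0$ changes $D_2F_{X_0}$ only by cells of dimensions $\ge2N+\mu\ge m$. So it does not change the second group.

II. \emph{The image of $sD$ in $G_{m-1}(E;X_0)$ comes from $G_{m-1}(W;X_0)$.} Suppose that a subcomplex of $E$ is covered by two open sets, one of which can be deformed in $E$ into $T$ and the other into $X_0$. By excision, the image in $G_*(E;X_0)$ of a stable class of this subcomplex comes from $G_*(T;X_0)$. The three summands of $sD$ lie in
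$$S^a\times S^q,\qquad A\times B,\qquad(S^a\cup e^p)\times S^b,$$
and each of these has such a cover. In the first case use two hemispheres of $S^q$. In the third use a neighbourhood of $S^a$ and the open $p$-cell. In the second, cover $A$ by a neighbourhood $A_1\simeq S^a$ and a small open cone $A_2$, and $B$ likewise; then take $A_1\times B_1$ and $A_2\times B\cup A\times B_2$. So $sD$ lifts to $G_{m-1}(T;X_0)$.

Consider the image of a lift in $G_{m-1}(T,W;X_0)=\pi^s_{n-1}(F_{X_0})=\pi_j^s$. It is computed by evaluating the cup product of the collapse $T\to S^{a+b}$ with the class $u\wedge v$ on $E/X_0$. The collapse is the restriction of $uv:E\to S^{a+b}$. So by \eqref{tr}, \eqref{values} and \eqref{data} the image is, up to sign,
$$\big((u\cup u)\wedge(v\cup v)\big)D=(\tr\wedge\tr)h=\tr t(h)=-\tr\ve H\beta .$$
This is zero, since $\tr\ve$ factors through the diagonal of $S^b$.

III. \emph{An obstruction homomorphism.} For $X\supset X_0$ over $E$ the pair $(W,*)$ has the exact sequence
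\begin{equation}\label{wang}
\begin{split}
\pi^s_q(F_X)\oplus\pi^s_p(F_X)\overset{\partial}{\longrightarrow}\pi^s_{m-2}(F_X)&\longrightarrow G_{m-1}(W;X)\\
&\longrightarrow\pi^s_{q-1}(F_X)\oplus\pi^s_{p-1}(F_X).
\end{split}
\end{equation}
The fibration has a section over $W$, because $W\subset X$. Its clutching maps therefore define, for $y\in\pi_*(F_X)$, the brace products $\{\iota_a,y\},\{\iota_b,y\}\in\pi_*(F_X)$. Up to sign, their images in $X$ are the Whitehead products [Ja], and their stabilizations are the values of $\partial$ on $y$. By Freudenthal's theorem all stable classes of $F_X$ in degrees $\le2N-1$ are unstable, whenever $F_X$ is $(N-1)$-connected. In that case $H\partial=0$.

Form $X_1$ over $E$ by attaching cells to $X_0$ which kill $\pi_k(F_{X_0})$ for $N+\mu-1\le k<\max(p,q)$. By \eqref{wang}, the image in $G_{m-1}(W;X_1)$ of any $\zeta\in G_{m-1}(W;X_0)$ comes from a class in $\pi^s_{m-2}(F_{X_1})$. The Hopf invariant of this class depends only on $\zeta$. By part I we obtain a homomorphism
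$$o:G_{m-1}(W;X_0)\longrightarrow\pi_n(P_N).$$

IV. \emph{Every element of $\pi_n(P_N)$ carried by the bottom cell is $o(\zeta)$ for some $\zeta$ which dies in $G_{m-1}(T;X_0)$.} For the moment replace $X_0\to E$ by $W\to T$. Let $\tau\in G_{2N+1}(W;W)$ be the boundary of the generator $\iota_N$ of $G_{2N+2}(T,W;W)=\pi_N^s(F_W)$. Its components on the two cells of $W$ are $\pm\{\iota_b,\iota_N\}$ and $\pm\{\iota_a,\iota_N\}$. Kill these two classes by cells of dimensions $N+b$ and $N+a$. We get $W'\to T$ with fibre $F'$, and the image of $\tau$ comes from some $\omega'\in\pi^s_{2N}(F')$.

The module $\tilde H_*(F_W)$ over $H_*(\Omega T)=\Z[x]\otimes\Z[y]$ is free on $\iota_N$. The module $H_*(F',F_W)$ is free on two generators with the boundaries $x\iota_N$ and $y\iota_N$. So in degrees $\le2N$ the reduced homology of $F'$ consists of one copy of $\Z$ in degree $N$ and one in degree $2N$. Now use ordinary homology in place of stable homotopy in the definition of $G_*$. Then $G_{2N+1}(W;W')=H_{2N}(F')$, and $\tau$ generates this group because $H_{2N+1}(T,W')=0$. Hence $\pi^s_{2N}(F')$ is generated by $\omega'$ and $\pi^s_{2N}(S^N)$.

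In $W'$ the Whitehead products of $w=[\iota_a,\iota_b]$ with $\iota_a$ and $\iota_b$ vanish. By the Jacobi identity $[w,w]=0$. Since $\pi_*(W')\to\pi_*(T)$ is onto, $[\iota_N,\iota_N]=0$ in $F'$. By \eqref{ehp}, $H$ maps $\pi^s_{2N}(F')$ onto the cyclic group $\pi^s_{2N}(D_2F')$. But \eqref{range} implies $N\ne1,3,7$, so $H$ vanishes on $\pi^s_{2N}(S^N)$ by [Ad 1]. Thus $H\omega'$ is a generator.

Any $\theta\in\pi^s_{j+1}$ is represented by a map of spaces $S^{m-2}\to S^{2N}$, so $H(\omega'\theta)=(H\omega')\theta$. The inclusion $W\to X_1$ extends to $W'$ over $E$. Therefore the image $\zeta$ of $\tau\theta$ in $G_{m-1}(W;X_0)$ has $o(\zeta)=\pm\theta$ on the bottom cell. It dies over $T$ because $\tau$ does.

V. \emph{Conclusion.} Let $\zeta\in G_{m-1}(W;X_0)$ be any lift of $sD$. Its two components in \eqref{wang} are represented by maps $S^{q-1},S^{p-1}\to F_{X_0}$. They define a complex $X=X_0\cup e^q\cup e^p$ over $E$. The image of $\zeta$ in $G_{m-1}(W;X)$ comes from some $\omega\in\pi^s_{m-2}(F_X)$.

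The classes of the two cells in $H_*(E,X_0)$ are, up to sign, the cap products of $sD$ with the cohomology classes of $u$ and of $v$. In $H_*(K,A)\oplus H_*(L,B)$ these project to $(0,\pm g)$ and $(\pm f,0)$. So $X\to E$ is admissible. By construction $D(\omega)=D$. As $X$ maps to $X_1$ over $E$, we have $H\omega=o(\zeta)$.

Lemma \ref{formula}, together with \eqref{values} and \eqref{data}, gives $D_2(\xi\kappa)H(\Sigma\omega)=0$. The map $\xi\kappa$ has degree $\pm1$ on the bottom sphere, as one sees by restricting to $(T,W)$. So $o(\zeta)$ dies in $\pi_n(P_{N+1})$; that is, it is carried by the bottom cell of $P_N$. By part IV we can change the lift $\zeta$ so that $o(\zeta)=0$. Construct $X$ and $\omega$ from this new lift. Then $H\omega=0$, and $m-2\le3N-2$. By \eqref{ehp} the class $\omega$ is unstable.
\end{proof}

\begin{Theorem}\label{real}
Assume \eqref{range}. Classes $\alpha\in\pi_n^s$ and $h\in\pi_n(P_a\wedge P_b)$ are the invariants of a link map $S^p\sqcup S^q\to S^m$ if and only if $H_{a+b}(\alpha)+t(h)=0$. In particular, $\alpha$ is a linking number if and only if $H_{a+b}(\alpha)$ lies in the image of $t$.
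\end{Theorem}

\begin{proof}
The condition is necessary by Theorem \ref{symthm}. Conversely, take for $\beta$ the image of $\alpha\in\pi_p(QS^a)$. Then $K=A\vee S^p$, and the inclusion $f_0:S^p\to K$ satisfies $uf_0=\alpha$. By Proposition \ref{construct} and Lemma \ref{split}, $f_0$ and $g$ give a link map with linking number $\alpha$. The dual $v_0$ of $f_0=f+\iota_a\alpha$ agrees with $v$ on $B$. Since $Hu$ vanishes on $S^a$, we get $(Hu\wedge Hv_0)D=h$.
\end{proof}

Let $S^a\sqcup S^q\subset S^m$ be the Hopf link. Composing the first component with a map $S^p\to S^a$ defines, for $p,q\le m-3$, a homomorphism
$$\Lambda:\pi_p(S^a)\longrightarrow LM^m_{p,q},\qquad\alpha\Lambda=\pm E^\infty .$$
A smooth $S^q\subset S^m$ is piecewise linearly unknotted. So a link with the linking coefficient $\phi\in\pi_p(S^m-S^q)=\pi_p(S^a)$ has the class $\Lambda(\phi)$; see [M,R], [Sk]. To classify links up to link homotopy it is therefore enough to know the kernel of $\Lambda$.

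We use the theorem of Melikhov [Me] that singular link concordance implies link homotopy in codimension at least $3$. Without it our statements about links hold for link concordance.

\begin{Theorem}\label{class}
Suppose that $(p+1,q+1,m+1)$ satisfies \eqref{range}. Then $\Lambda(\phi)=0$ if and only if $\phi=\partial\beta$ for some $\beta\in\pi_{p+1}(QS^a,S^a)$ such that $\ve H\beta\in\pi_{n+1}(P_{a+b})$ lies in the image of $t$.
\end{Theorem}

\begin{proof}
I. Let $\Lambda(\phi)=0$. Then the two components bound disjoint singular discs in one hemisphere of $S^{m+1}$. Close up the second disc by a standard disc in the other hemisphere. We get a map $g:S^{q+1}\to S^{m+1}$. Choose a decomposition $S^{m+1}=K\cup L$ with $g$ in $L$, and with $S^a$ and the first disc in $K$. For a suitable orientation of $g$ its dual $u$ is a stable retraction of $K$ onto $S^a$. So it carries the first disc to a class $\beta\in\pi_{p+1}(QS^a,S^a)$ with $\partial\beta=\phi$. Let $f\in\pi^s_{p+1}(K)$ have the same image in $\pi^s_{p+1}(K/S^a)$ as that disc. Then $(Hu)f=H\beta$, and Lemma \ref{formula} shows $\ve H\beta=-t(h)$.

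II. Let $\beta$ be given. Proposition \ref{construct} and Lemma \ref{split} yield a decomposition $S^{m+1}=K'\cup L'$ and a map $g:S^{q+1}\to L'$. The sphere $S^a\subset V$ is null-homotopic in $L$. By general position it is represented by the boundary of a properly embedded disc $\Delta^{a+1}\subset L'$. The intersection number of $g$ with $\Delta$ is, up to sign, the degree of $u$ on $S^a$, which is $1$.

Let $L''$ be the closure of the complement of a tubular neighbourhood $\Delta\times D^{q+1}$ in $L'$. It is simply connected, so $\pi_{q+1}(L',L'')\cong\Z$ is generated by $0\times D^{q+1}$. Hence we can deform $g$ in $L'$ into the union of this disc and a singular disc in $L''$ which misses $V'$. On the other hand $\phi:S^p\to\partial\Delta$ bounds a singular disc in $K'$, since $K$ has a cell attached by $\phi$.

The spheres $\partial\Delta\times0$ and $0\times\partial D^{q+1}$ form a Hopf link in the boundary of the ball $\Delta\times D^{q+1}$. We have shown that $\Lambda(\phi)$ bounds disjoint singular discs in the complementary ball. So it is link concordant, and hence link homotopic, to the trivial link map.
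\end{proof}

\section{the image of the transfer}

It remains to see how restrictive the transfer condition is. The classes to which we apply it come from $P_a$, which reaches far below the bottom cell of $P_{a+b}$. In the next two statements $a$ may be any integer and $b\ge0$.

\begin{Lemma}\label{kp}
Let $y\in\pi_*(P_a)$, and let $\gamma\in\pi_*^s$ be of positive degree or an even integer. Then $\ve(y\gamma)\in\pi_*(P_{a+b})$ lies in the image of $t$.
\end{Lemma}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the standard line bundles over $B(\Z/2\times\Z/2)$. In the coordinates $\sigma_1$ and $\sigma_1\otimes\sigma_2$ the Thom spectrum of $a\sigma_1$ is $P_a\wedge P_0$, and the transfer to the diagonal subgroup is $1\wedge\lambda$, where $\lambda=\tr:P_0\to S^0$. The inclusion $a\sigma_1\subset a\sigma_1\oplus b\sigma_2$ commutes with the transfers. So $\ve(1\wedge\lambda)$ factors through $t$. The image of $\lambda_*$ contains $2\pi_*^s$, and by the theorem of Kahn and Priddy [K,P] it contains the $2$-primary part of every positive stem. So it contains $\gamma$.
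\end{proof}

\begin{Proposition}\label{lin}
For every $j\ge0$ there is a $k\ge j$ with the following property. If $n=a+b+j$ and $y\in\pi_n(P_{n-k})$ has trivial mod $2$ Hurewicz image, then $\ve y\in\pi_n(P_{a+b})$ lies in the image of $t$.
\end{Proposition}

\begin{proof}
Call $(n,k)$ good if the assertion holds for these two numbers and all $b\ge0$. Then $(n,k+1)$ is good too. The assertion involves only a finite skeleton of $B(\Z/2\times\Z/2)$, determined by $k$, and over this skeleton $2^r\sigma_1$ is trivial for large $r$. So goodness depends only on $n$ modulo $2^r$. It thus extends to an open condition on $2$-adic integers. By compactness it suffices to show that every $2$-adic integer $\nu$ is good for some $k$. Note that for odd $l$ the homotopy groups of $P_l$ are finite $2$-groups.

I. Let $\nu\in\Z$. Lin's theorem [Li] gives compatible maps $e:S^{-1}\to P_l$, nonzero in mod $2$ homology for $l<0$, which identify $\lim_l\pi_\nu(P_l)$ with the $2$-completion of $\pi^s_{\nu+1}$. By finiteness there is a $k$ such that every $y\in\pi_\nu(P_{\nu-k})$ has the same image in $\pi_\nu(P_{\nu-j})$ as $e\gamma$, for some $\gamma\in\pi^s_{\nu+1}$. If $\nu=-1$ and $y$ has trivial Hurewicz image, then $\gamma$ is even. As $e$ factors through $P_a$, Lemma \ref{kp} shows that $(\nu,k)$ is good.

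II. Let $\nu\notin\Z$. Consider the module $M$ over the mod $2$ Steenrod algebra $\cA$ with one generator $x_i$ in each degree $i\in\Z$ and
$$Sq^lx_i=\binom{\nu+i}{l}x_{i+l}.$$
We claim that $\Tor^{\cA}(\mathbb F_2,M)=0$. Let $\cA_r$ be generated by $Sq^1,\dots,Sq^{2^r}$. By [LDMA, Lemmas 1.3--1.5] there are isomorphisms
$$\Tor^{\cA_r}(\mathbb F_2,\mathbb F_2[x,x^{-1}])\cong\bigoplus_{l\equiv-1\ (2^{r+1})}\Sigma^l\Tor^{\cA_{r-1}}(\mathbb F_2,\mathbb F_2).$$
The passage from $r$ to $r+1$ maps the $l$-th summand into the $l$-th summand if $l\equiv-1$ modulo $2^{r+2}$, and to zero otherwise.

If $R\ge r$ and the integer $n$ is congruent to $\nu$ modulo $2^{R+1}$, then $M\cong\Sigma^{-n}\mathbb F_2[x,x^{-1}]$ over $\cA_R$. As $\cA_{r-1}$ is finite, the summands which contribute to $\Tor^{\cA_r}_{s,d}(\mathbb F_2,M)$ have $l-n$ in a finite set $I$ depending only on $r,s,d$. Since $\nu\notin\Z$, we can choose $R$ with $\nu+i\not\equiv-1$ modulo $2^{R+1}$ for all $i\in I$. Then this group maps to zero in $\Tor^{\cA_R}$. The claim follows by passing to the colimit.

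Let $M_k\subset M$ be spanned by the $x_i$ with $i\ge-k$. The group $\Tor^{\cA}_{s,s}(\mathbb F_2,M_k)$ is finite. For integers $n$ close enough to $\nu$ it is dual to the term $E_2^{s,n+s}$ of the Adams spectral sequence of $P_{n-k}$. Take $k_0\in\{j,j+1\}$ with $\nu-k_0$ odd. For $n$ close to $\nu$, the finite $2$-group $\pi_n(P_{n-k_0})$ and its Adams filtration are independent of $n$. Let all its nonzero elements have filtration $<w$. By the claim there are $k_0<k_1<\dots<k_w$ such that each inclusion $M_{k_i}\subset M_{k_{i+1}}$ is zero on $\Tor_{s,s}$ for all $s<w$. For $n$ close to $\nu$, each of the $w$ corresponding collapse maps takes Adams filtration $s<w$ in $\pi_n$ into filtration $s+1$. Hence $\pi_n(P_{n-k_w})\to\pi_n(P_{n-k_0})$ is zero, and $(\nu,k_w)$ is good.
\end{proof}

\begin{Theorem}\label{final}
In the statements about linking numbers assume that $(p,q,m)$ satisfies \eqref{range}, and in those about links that $(p+1,q+1,m+1)$ does.

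(i) The image of $\alpha:LM^m_{p,q}\to\pi_n^s$ contains $2\pi_n^s$ and all products of two classes of positive degree. Every link with $\alpha=0$ has order at most $2$ in $LM^m_{p,q}$.

(ii) For every $j$ there is an $m_0$ such that for $m\ge m_0$ the homomorphism $\alpha$ is onto, and two links $S^p\sqcup S^q\subset S^m$ are link homotopic if and only if they have the same linking number.
\end{Theorem}

\begin{proof}
(i) We have $H_a(2\gamma)=2H_a(\gamma)$. In a product $\gamma'\gamma$ we may assume that $\gamma$ has the smaller degree. Then $\gamma$ is a map of spaces between the spheres in question, and $H_a(\gamma'\gamma)=H_a(\gamma')\gamma$ by \eqref{comp}. Lemma \ref{kp} and Theorem \ref{real} give the first assertion. The linking coefficient of a link with $\alpha=0$ is stably trivial, so it has the form $\partial\beta$. Apply Lemma \ref{kp} and Theorem \ref{class} to $2\beta$.

(ii) We may interchange the components, so let $a\le b$. Then $b\ge(n-j)/2$. If a class in $\pi_n(P_a)$ has nontrivial mod $2$ Hurewicz image, then the top cell of the $n$-skeleton of $P_a$ splits off. By Adams' theorem on vector fields [Ad 2], $n+1-a=b+j+1$ is then at most the Radon--Hurwitz number of $n+1$, hence at most $2\log_2(n+1)+2$. This is impossible for large $m$.

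For large $m$ we also have $a\le n-k$, with $k$ as in Proposition \ref{lin}. So $\ve$ maps all of $\pi_n(P_a)$ into the image of $t$, and Theorem \ref{real} shows that $\alpha$ is onto. The same argument applies to $\pi_{n+1}(P_a)$, with $j+1$ in place of $j$. By Theorem \ref{class} the kernel of $\Lambda$ is then the image of $\partial$, which is the kernel of $E^\infty$. This proves the statement about links.
\end{proof}

The proof of Proposition \ref{lin} gives no estimate for $m_0$. We do not know whether (ii) holds throughout the range \eqref{range} with only finitely many exceptions. By Theorems \ref{real} and \ref{class} this is now a question about stunted projective spaces and the stable Hopf invariant alone. We have also not determined the kernel of $\alpha$ on link maps with two singular components.

\end{document}
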